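# On the Least Yang–Mills Energy in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed oriented four-manifold, the infimum of the Yang–Mills energy on an $SU(r)$-bundle is $8\pi^2|c_2|$. In higher dimensions there is a family of topological lower bounds, one for each instanton equation. We prove that on every closed Riemannian manifold the best of these bounds gives the infimum to leading order as $c_2\to\infty$, provided that the dimension is at most six or the rank exceeds an explicit function of the dimension. In particular, for every $SU(r)$-bundle $E$, the least energy of $E^{\oplus k}$ divided by $k$ converges to the best topological bound for $E$. From dimension six on, this limit can be strictly smaller than the cost of concentrating instantons along area-minimizing cycles.

We also show that a condition on the rank is necessary. For $SU(2)$ and $SU(3)$ the bound fails to be asymptotically sharp on a flat torus of each dimension $n\ge 8$, and for every fixed rank it fails in all large dimensions.

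## 1 Introduction

Let $M$ be a closed, connected Riemannian manifold of dimension $n\ge4$, and let $E\to M$ be an $SU(r)$-bundle. This paper is about the least Yang–Mills energy
$$
\mathcal E(E)=\inf_A\int_M|F_A|^2, \tag{YM}
$$
where $A$ ranges over smooth $SU(r)$-connections on $E$. We use the inner product $-\operatorname{tr}(XY)$ on $\mathfrak{su}(r)$. If $F^a$ are the components of the curvature in an orthonormal basis, then the Chern form
$$
\Theta_A=\operatorname{tr}(F_A\wedge F_A)=-\sum_aF^a\wedge F^a
$$
is closed and represents $\kappa(E):=8\pi^2c_2(E)\in H^4(M;\mathbb R)$.

The standard lower bounds for (YM) come from this form. Call a smooth 4-form $\Psi$ *admissible* if
$$
d^*\Psi=0,\qquad -\langle\Psi,\alpha\wedge\alpha\rangle\le|\alpha|^2\quad\text{for every 2-covector }\alpha. \tag{1}
$$
Then $|F_A|^2\ge\langle\Theta_A,\Psi\rangle$, and the integral of the right side depends only on $\kappa(E)$. Hence $\mathcal E(E)\ge\mathcal B(E):=\mathcal B(\kappa(E))$, where
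$$
\mathcal B([\Theta])=\sup\Big\{\int_M\langle\Theta,\Psi\rangle:\ \Psi\text{ admissible}\Big\}. \tag{2}
$$
We call $\mathcal B$ the *Bogomolny bound*. On an oriented manifold, a connection attains the bound given by $\Psi$ exactly when it solves the instanton equation $*(\Omega\wedge F_A)=-F_A$ with $\Omega=*\Psi$. This equation goes back to [BPST75] in dimension four and to [CDFN83] in higher dimensions. It is the basis of the programs of Donaldson–Thomas [DT98] and Tian [Tia00].

For oriented $M$ of dimension four one always has $\mathcal E=\mathcal B$, by grafting small instantons as in [Tau82]; see [Sed82] for the behavior of minimizing sequences. In higher dimensions equality is known when instantons can be constructed. The main examples are polystable bundles on Kähler manifolds [Don85, UY86] and gluing constructions on manifolds of special holonomy, such as [Wal17]. For a general metric the instanton equation is typically overdetermined, and these methods do not apply.

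The theory of area-minimizing cycles suggests what to ask in general. An integral minimizer need not be calibrated, but Federer [Fed74] proved that the calibration bound becomes sharp for large multiples of a homology class.

**Question 1 (Asymptotic sharpness).** *Is $\mathcal E(E)=(1+o(1))\,\mathcal B(E)$ as $\kappa(E)\to\infty$?*

Concentrating instantons along a cycle of codimension four costs about $8\pi^2$ times its area; compare [Tia00, Bre03]. This leads to an upper bound by the *stable norm*
$$
\mathcal M(\kappa)=\inf_{\Theta\in\kappa}\int_M\|\Theta\|,
$$
where $\|\cdot\|$ is the mass norm, which is dual to the comass. One has $\mathcal B\le\mathcal M$, with equality for $n\le5$. For $n\ge6$ the two differ. On a Kähler manifold of complex dimension $m$, for instance, Lemma 3.1 below and Wirtinger's inequality give
$$
\mathcal B(-[\omega^2])\le m\operatorname{vol}M,\qquad \mathcal M(-[\omega^2])=m(m-1)\operatorname{vol}M.
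$$
Concentration along cycles therefore cannot answer Question 1 in these dimensions. We have not seen the question recorded as a formal conjecture, but to our knowledge its answer was not known in any dimension $n\ge6$.

Our first theorem gives a positive answer for all metrics, under a condition on the rank.

**Theorem 1.1 (Sharpness of the Bogomolny bound).** *Let $r_0\ge2$ satisfy*
$$
n\le6\qquad\text{or}\qquad \frac{r_0(r_0+1)}2>\binom n4. \tag{3}
$$
*For every $\epsilon>0$ there is a constant $C=C(M,r_0,\epsilon)$ such that every $SU(r)$-bundle $E\to M$ with $r\ge r_0$ satisfies*
$$
\mathcal B(E)\le\mathcal E(E)\le(1+\epsilon)\,\mathcal B(E)+C.
$$

The constant does not depend on $r$, and $\kappa(E^{\oplus k})=k\,\kappa(E)$. We therefore obtain a counterpart of Federer's theorem with no condition on rank or dimension.

**Corollary 1.2.** *For every $SU(r)$-bundle $E\to M$,*
$$
\lim_{k\to\infty}\frac{\mathcal E(E^{\oplus k})}k=\mathcal B(E).
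$$

Our second theorem shows that the answer to Question 1 is negative when the rank is small compared with the dimension.

**Theorem 1.3 (Failure in small rank).** *Let $r\in\{2,3\}$ and $n\ge8$, or let $r\ge 2$ be arbitrary and $n\ge2^{r+1}$. Then there are $\delta>0$ and $SU(r)$-bundles $E_k$ over the flat torus $\mathbb R^n/\mathbb Z^n$ such that*
$$
\mathcal B(E_k)\to\infty,\qquad \mathcal E(E_k)\ge(1+\delta)\,\mathcal B(E_k).
$$

We add some comments on these statements.

- On a flat torus, $\mathcal B$ is the volume times the value of the semidefinite program (5) at the constant representative of $\kappa$. This follows from Lemma 3.1 and Jensen's inequality.
- Corollary 1.2 gives a criterion for solving an instanton equation approximately. For admissible $\Psi$, the bundles $E^{\oplus k}$ carry connections with $\int(|F_A|^2-\langle\Theta_A,\Psi\rangle)=o(k)$ if and only if $\Psi$ attains the supremum (2) for $E$.
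- Without (3), the proof still gives $\mathcal E(E)\le(1+\epsilon)\mathcal M(\kappa(E))+C$ for all $r\ge2$.
- Our results concern the value of the infimum and do not produce minimizers. We do not claim that (3) is optimal. For $SU(2)$, the only dimension left undecided is $n=7$.

### 1.1 Ideas in the Construction

Suppose that $\kappa(E)$ is close to $t[\Theta]$ with $t$ large. At each point we write $\Theta=-\sum\alpha_j\wedge\alpha_j$ with $\sum|\alpha_j|^2$ as small as possible. We would like a connection with curvature $\sqrt t\sum\alpha_j\otimes\tau_j$, where the $\tau_j$ are orthonormal diagonal matrices. In general no such connection exists, since the $\alpha_j$ need not be closed or even continuous.

We therefore freeze the $\alpha_j$ on small balls and join the resulting abelian connections at the length scale $t^{-1/4}$. Because $SU(r)$ is 2-connected, the individual abelian fluxes do not obstruct the joining. The only obstruction that costs energy at leading order is an integer 4-cochain, and the closedness of $\Theta$ makes this cochain small. Obstructions of higher degree cost arbitrarily little, since the energy is supercritical in dimensions above four.

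Each $\alpha_j$ uses one direction of a maximal torus, which explains the condition on the rank. Theorem 1.3 rests on a converse: for suitable classes, a connection that nearly attains the bound must contain $r$ commuting directions.

### 1.2 Relation to Earlier Methods

We represent connections by maps to a classifying manifold, in the spirit of [NR61]. Extending Lipschitz maps over skeleta while rounding real cochains is a technique of quantitative topology [Gro99, CDMW18]. The treatment of cells of dimension at least five follows White [Whi86]. The rank reduction in Lemma 3.2 is the argument of Barvinok and Pataki [Bar95, Pat98]. The tubes in Section 8 are analogous to the Mikado flows of [DS17]. The use of a weak-type estimate in Section 9 follows Allard's strong constancy lemma [All86] and [DPR16].

## 2 Organization of the Paper

Section 3 expresses $\mathcal B$ as a minimization problem for closed 4-forms. Section 4 states the Main Lemma, which bounds the energy in terms of a closed form that is a constant sum of squares on finitely many balls. After preliminaries in Section 5, we prove the Main Lemma in Sections 6 and 7. We deduce Theorem 1.1 in Section 8. Section 9 proves Theorem 1.3 and does not use the Main Lemma.

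## 3 The Role of the Chern Form

For $\theta\in\Lambda^4\mathbb R^n$, let
$$
\nu(\theta)=\min\Big\{\sum_j|\alpha_j|^2:\ \theta=-\sum_j\alpha_j\wedge\alpha_j\Big\},\qquad
\|\theta\|=\min\Big\{\sum_i|\zeta_i|:\ \theta=\sum_i\zeta_i,\ \zeta_i\text{ simple}\Big\}.
$$
A 2-covector $\gamma$ of rank at most four equals $a\,e^{12}+b\,e^{34}$ in some orthonormal basis. For such $\gamma$,
$$
\gamma\wedge\gamma\ \text{ is simple, and }\ |\gamma\wedge\gamma|\le|\gamma|^2. \tag{4}
$$
Taking $b=-a$ shows that every simple $\zeta$ equals $-\gamma\wedge\gamma$ with $|\gamma|^2=|\zeta|$. Thus $\nu\le\|\cdot\|$.

Let $\mathsf W$ be the linear map on symmetric endomorphisms of $\Lambda^2$ determined by $\mathsf W(\alpha\otimes\alpha)=-\alpha\wedge\alpha$. Then
$$
\nu(\theta)=\min\{\operatorname{tr}S:\ S\ge0,\ \mathsf W(S)=\theta\}. \tag{5}
$$
This shows that the minimum is attained, and that $\nu$ is sublinear, $O(n)$-invariant and comparable to $|\cdot|$. The pointwise condition in (1) says that $\Psi$ takes values in
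$$
\mathcal K=\{\Psi:\ \langle\Psi,\theta\rangle\le\nu(\theta)\text{ for all }\theta\},
$$
which is a compact, convex, $O(n)$-invariant neighborhood of $0$.

**Lemma 3.1 (Duality).** *For every $\kappa\in H^4(M;\mathbb R)$,*
$$
\mathcal B(\kappa)=\inf_{\Theta\in\kappa}\int_M\nu(\Theta),
$$
*where the infimum is over smooth representatives.*

*Proof.* The inequality $\le$ is immediate. For the converse, fix $\Theta_0\in\kappa$. The functional $P(\Theta)=\inf_\beta\int\nu(\Theta+d\beta)$ is sublinear on smooth 4-forms. By the Hahn–Banach theorem there is a linear functional $L\le P$ with $L(\Theta_0)=P(\Theta_0)$. It vanishes on exact forms and satisfies $L(\Theta)\le\int\nu(\Theta)$. Hence $L=\int\langle\cdot,\Psi\rangle$ for some $\Psi\in L^\infty$ that is weakly coclosed and lies in $\mathcal K$ almost everywhere.

It remains to smooth $\Psi$. The heat semigroup of $\nabla^*\nabla$ preserves sections with values in a closed convex set that is invariant under parallel transport [Ham86, §4]. This applies to $\Psi$ by approximation. The Hodge Laplacian $\Delta$ differs from $\nabla^*\nabla$ by a term of order zero, so Duhamel's formula gives
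$$
\|e^{-\tau\Delta}\Psi-e^{-\tau\nabla^*\nabla}\Psi\|_{L^\infty}\le C\tau\qquad(0<\tau\le 1).
$$
Therefore $(1+C'\tau)^{-1}e^{-\tau\Delta}\Psi$ is admissible. Since $e^{-\tau\Delta}\Theta_0-\Theta_0$ is exact, the pairing of this form with $\Theta_0$ is $(1+C'\tau)^{-1}P(\Theta_0)$. Now let $\tau\to0$. ∎

The function $\mathcal B$ is finite and sublinear, hence continuous. Testing (2) with small harmonic forms shows that $\mathcal B(\kappa)\ge c|\kappa|$.

The next lemma is the only place where (3) is used.

**Lemma 3.2 (Few squares suffice).** *Assume (3) and put $s=r_0-1$. Every $\theta\in\Lambda^4\mathbb R^n$ can be written as*
$$
\theta=-\sum_{j=1}^s\alpha_j\wedge\alpha_j+\theta',\qquad \sum_{j=1}^s|\alpha_j|^2+\|\theta'\|\le\nu(\theta).
$$

*Proof.* Suppose first that $r_0(r_0+1)/2>\binom n4$. Let $S$ be a minimizer in (5) of least rank $p$. If $p\ge r_0$, counting dimensions gives a nonzero symmetric $D$ with range inside that of $S$ and with $\mathsf W(D)=0$. The matrices $S\pm\tau D$ are competitors for small $\tau$, so $\operatorname{tr}D=0$. Then $D$ has a negative eigenvalue, and increasing $\tau$ produces a minimizer $S+\tau D$ of smaller rank. This is a contradiction. So $p\le s$, and we may take $\theta'=0$.

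If $n\le5$, every 2-covector has rank at most four. By (4), $\|\theta\|\le\nu(\theta)$, and we may take $\theta'=\theta$.

Let $n=6$. In a suitable orthonormal basis, $*\theta$ lies in $H=\operatorname{span}(e^{12},e^{34},e^{56})$. Thus $\theta$ is fixed by the torus $T^3$ that rotates the three coordinate planes $P_1,P_2,P_3$. By averaging we find a minimizer $S$ that commutes with $T^3$. No two summands of
$$
\Lambda^2=H\oplus(P_1\wedge P_2)\oplus(P_1\wedge P_3)\oplus(P_2\wedge P_3)
$$
have a weight in common, so $S$ is block diagonal. One step of the Cholesky factorization writes the block on $H$ as $\alpha\otimes\alpha$ plus a nonnegative matrix on $\operatorname{span}(e^{34},e^{56})$. It follows that
$$
S=\alpha\otimes\alpha+\sum_i\gamma_i\otimes\gamma_i,
$$
where each $\gamma_i$ has rank at most four. Take $\alpha_1=\alpha$, the other $\alpha_j$ zero, and $\theta'=-\sum\gamma_i\wedge\gamma_i$. The estimate follows from (4). ∎

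## 4 The Main Lemma

In Sections 4–8 we fix $r_0\ge2$ and put $s=r_0-1$.

**Definition 4.1.** A *sequence of asymptotic class $\kappa$* consists of $SU(r_k)$-bundles $E_k\to M$ with $r_k\ge r_0$, and numbers $t_k\to\infty$, such that $\kappa(E_k)/t_k\to\kappa$.

**Lemma 4.1 (The Main Lemma).** *There is a constant $K=K(M,r_0)$ with the following property.*

*Let $U\subset M$ be a finite disjoint union of closed balls, each taken in a coordinate chart. Let $\alpha_1,\dots,\alpha_s$ be 2-forms on $U$ with constant coefficients on each ball. Let $\Theta$ be a smooth closed 4-form on $M$ such that*
$$
\Theta=-\sum_{j=1}^s\alpha_j\wedge\alpha_j\quad\text{on }U.
$$
*Then every sequence of asymptotic class $[\Theta]$ satisfies*
$$
\limsup_{k\to\infty}\frac{\mathcal E(E_k)}{t_k}\le\int_U\sum_{j=1}^s|\alpha_j|^2+K\int_{M\setminus U}|\Theta|. \tag{6}
$$

No compatibility is required between the forms $\alpha_j$ on different balls. It will be important that $K$ is independent of $U$ and of the $\alpha_j$.

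## 5 Preliminaries on Classifying Maps and Triangulations

### 5.1 The classifying manifold

Let $m=\lfloor n/2\rfloor$ and $X=(\mathbb R^2/\mathbb Z^2)^{ms}$, with coordinates $(x_{ai},y_{ai})$ for $a\le s$ and $i\le m$. Let $L_a\to X$ be a Hermitian line bundle with a connection of curvature $-2\pi\sqrt{-1}\sum_i dx_{ai}\wedge dy_{ai}$. Then
$$
L_1\oplus\dots\oplus L_s\oplus(L_1\otimes\dots\otimes L_s)^{-1} \tag{7}
$$
is an $SU(r_0)$-bundle with connection.

Fix $D=n+\dim X$. Let $G_r$ be the quotient by $SU(r)$ of the Stiefel manifold of unitary $r$-frames in $\mathbb C^{r+D}$, and let $\mathbf E_r\to G_r$ be the associated bundle. The Stiefel manifold is $2D$-connected, which has the following standard consequences [Ste51, §19].

- Every $SU(r)$-bundle over $M$ or $X$ is a pullback of $\mathbf E_r$.
- The compact manifold $G_r$ is 3-connected.
- Evaluation of $c_2(\mathbf E_r)$ is an isomorphism $\pi_4(G_r)\to\mathbb Z$.

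Write $G=G_{r_0}$ and fix a point $p\in G$. For $r\ge r_0$, adding constant vectors to a frame embeds $G$ in $G_r$. The restriction of $\mathbf E_r$ to $G$ is the sum of $\mathbf E_{r_0}$ and a trivial bundle.

Since $\dim G>2\dim X$, the bundle (7) is classified by an embedding $X\subset G$. Extend its connection to $\mathbf E_{r_0}$. Then extend the sum of this connection and the trivial one from $G$ to $G_r$. We write $\mathbf F$ for the curvature and $\mathbf\Theta=\operatorname{tr}(\mathbf F\wedge\mathbf F)$. Estimates for maps with values in $G$ do not depend on $r$.

If a Lipschitz map $f:M\to G_r$ classifies $E$, then
$$
\mathcal E(E)\le\int_M|f^*\mathbf F|^2. \tag{8}
$$
Indeed, mollifying $f$ in an ambient Euclidean space and projecting to $G_r$ gives smooth homotopic maps. Along a subsequence their derivatives converge boundedly and almost everywhere to that of $f$.

**Lemma 5.1 (Constant curvature).** *For constant 2-forms $\alpha_1,\dots,\alpha_s$ on $\mathbb R^n$, there is a smooth map $u:\mathbb R^n\to G$ with bounded derivative such that $u_t(x)=u(t^{1/4}x)$ satisfies*
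$$
|u_t^*\mathbf F|^2=t\sum_j|\alpha_j|^2,\qquad u_t^*\mathbf\Theta=-t\sum_j\alpha_j\wedge\alpha_j.
$$
*The first identity holds for any metric on the domain.*

*Proof.* Let the columns of $(c_{aj})$ be an orthonormal basis of the hyperplane of $\mathbb R^{r_0}$ on which the coordinates sum to zero. Put $\beta_a=\sum_jc_{aj}\alpha_j$. Then
$$
\sum_a\beta_a=0,\qquad \sum_a\beta_a\otimes\beta_a=\sum_j\alpha_j\otimes\alpha_j.
$$
For $a\le s$, choose linear functions $x_{ai},y_{ai}$ on $\mathbb R^n$ with $\beta_a=2\pi\sum_idx_{ai}\wedge dy_{ai}$. They define a map $u:\mathbb R^n\to X\subset G$, and $u_t^*\mathbf F$ is diagonal with entries $-\sqrt{-1}\,\sqrt t\,\beta_a$. ∎

### 5.2 Triangulations and extensions

Fix a smooth triangulation of $M$. For $h=1/N$, let $\mathcal T_h$ be its edgewise subdivision of order $N$ [EG00]. After scaling by $h^{-1}$, the affine parametrizations of the simplices of $\mathcal T_h$ by standard simplices $\Delta^d$ are uniformly bi-Lipschitz. Each simplex meets a bounded number of others.

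**Lemma 5.2 (Controlled extension).** *For every $L$ there is $L'$ such that every $L$-Lipschitz map $\partial\Delta^d\to G$, with $1\le d\le4$, has an $L'$-Lipschitz extension to $\Delta^d$ that equals $p$ on the concentric simplex of half the size.*

*Proof.* By the Arzelà–Ascoli theorem, there is a finite family of $L$-Lipschitz maps such that any other is uniformly within half the injectivity radius of one of them. Since $G$ is 3-connected, each member of the family has a Lipschitz homotopy to the constant map $p$. Precede this homotopy by the geodesic homotopy from the given map, and place the result on the collar between the two simplices. ∎

We also use the following case of the homotopy classification theorem [Ste51, §37]. Let $(Y,Z)$ be a finite simplicial pair whose simplices outside $Z$ have dimension at most four. Two maps $f,f':Y\to G_r$ that agree on $Z$ are homotopic relative to $Z$ if and only if their primary difference $\mathbf d(f,f')\in H^4(Y,Z;\mathbb Z)$ vanishes. The difference is additive: $\mathbf d(f,f'')=\mathbf d(f,f')+\mathbf d(f',f'')$.

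For Lipschitz maps, the image of $\mathbf d(f,f')$ in real cohomology is represented by
$$
\sigma\mapsto\frac1{8\pi^2}\Big(\int_\sigma f^*\mathbf\Theta-\int_\sigma f'^*\mathbf\Theta\Big). \tag{9}
$$
To see this, deform $f$ by a Lipschitz homotopy relative to $Z$ until it agrees with $f'$ on the 3-skeleton. By Stokes' theorem, (9) changes by a relative coboundary. After the deformation, (9) is the integer difference cochain.

## 6 The Construction on the Four-Skeleton

We begin the proof of Lemma 4.1. Fix $R\ge1$, take $k$ large, and write $E,t,r$ for $E_k,t_k,r_k$. Choose $h=1/N$ with
$$
Rt^{-1/4}\le h\le2Rt^{-1/4}. \tag{10}
$$
Constants denoted $C$ depend only on $M$ and $r_0$. Constants denoted $C_*$ may also depend on $R,U,\Theta$ and the $\alpha_j$, but not on $k$.

Let $Z$ be the subcomplex of $\mathcal T_h$ formed by the simplices contained in $U$. We call the other simplices *exterior*. An exterior simplex is *near* if it meets $Z$, and *far* otherwise. Every face of a far simplex is far. A near simplex meets $\partial U$, so there are at most $C_*h^{1-n}$ near simplices. Let $Y$ be the union of $Z$ and the 4-skeleton.

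For a Lipschitz map $f$ on a simplex $\sigma$ of any dimension, write
$$
e(f,\sigma)=\int_\sigma|(f|_\sigma)^*\mathbf F|^2.
$$

### 6.1 Two maps

Lemma 5.1, applied on each ball, gives $u_t:U\to G$ with $u_t^*\mathbf\Theta=t\Theta$. Since the balls are disjoint and contractible, $E$ has a smooth classifying map $f_E:M\to G_r$ that equals $u_t$ on $U$. We have no estimates for $f_E$ outside $U$.

Define a second map $f_0:Y\to G$ as follows. It equals $u_t$ on $Z$ and $p$ on the far simplices of $Y$. On the near simplices of dimensions $1,\dots,4$, it is defined successively by Lemma 5.2. By (10), $f_0$ is $(C_*/h)$-Lipschitz on each simplex of $Y$. It equals $p$ on the concentric half-size simplex of each exterior 4-simplex.

We now correct $f_0$ so that it becomes homotopic to $f_E|_Y$.

### 6.2 Rounding the difference cochain

By the Poincaré lemma, $H^4(M;\mathbb R)$ has a basis represented by closed forms that vanish on $U$. Since $\kappa(E_k)/t_k\to[\Theta]$, we can therefore represent $\kappa(E)$ by a closed form $\Theta_k$ such that
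$$
\Theta_k=t\Theta\ \text{ on }U,\qquad \sup_M|\Theta_k-t\Theta|=o(t). \tag{11}
$$
The form $f_E^*\mathbf\Theta-\Theta_k$ is exact and vanishes on $U$. As $H^3(U;\mathbb R)=0$, it has a primitive that vanishes on $U$. By (9), the real image of $\mathbf d(f_E|_Y,f_0)$ is therefore represented by the cochain
$$
a(\sigma)=\frac1{8\pi^2}\Big(\int_\sigma\Theta_k-\int_\sigma f_0^*\mathbf\Theta\Big),
$$
defined on exterior 4-simplices.

Let $z_0$ be an integer cochain representing $\mathbf d(f_E|_Y,f_0)$. Then $z_0-a=\delta b$ for a real relative 3-cochain $b$. Orient the 3-simplices, and let $\lfloor b\rfloor$ be the cochain of integer parts. Put
$$
z=z_0-\delta\lfloor b\rfloor=a+\delta(b-\lfloor b\rfloor).
$$
This integer cochain represents the same integral class as $z_0$. A 4-simplex has five facets, so $|z(\sigma)|\le|a(\sigma)|+5$. Using (10) and (11), we obtain
$$
|z(\sigma)|\le C\big(1+h^4\sup_\sigma|\Theta_k|\big)\quad(\sigma\text{ far}),\qquad |z(\sigma)|\le C_*\quad(\sigma\text{ near}). \tag{12}
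$$

### 6.3 The corrected map

Fix a smooth map from the unit ball of $\mathbb R^4$ to $G$ that equals $p$ near the boundary and generates $\pi_4(G)$. In the half-size simplex of each exterior 4-simplex $\sigma$, insert $|z(\sigma)|$ rescaled copies of this map with disjoint supports, oriented according to the sign of $z(\sigma)$.

Call the resulting map $f_1:Y\to G$. Then $\mathbf d(f_1,f_0)=[z]$, so $f_1$ is homotopic to $f_E|_Y$ in $G_r$.

The energy is invariant under scaling in dimension four, so each inserted copy costs at most $C$. From (12) and the Lipschitz bound for $f_0$ we get
$$
\begin{aligned}
e(f_1,\sigma)&\le C\big(1+h^4\sup_\sigma|\Theta_k|\big)&&\text{if $\sigma$ is a far 4-simplex},\\
e(f_1,\sigma)&\le C_*h^{d-4}&&\text{if $\sigma$ is any $d$-simplex of $Y$ with $d\ge4$}.
\end{aligned} \tag{13}
$$

## 7 Estimates for the Energy

By the homotopy extension property, $f_1$ extends to a map $f_2:M\to G_r$ homotopic to $f_E$. After an approximation relative to $Y$, we may assume that $f_2$ is Lipschitz. Its Lipschitz constant is not controlled. We remove its influence by compressing the uncontrolled part of each simplex toward the barycenter.

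Define $\Phi:M\to M$ by induction on skeleta, starting from the identity on $Y$. Let $\sigma$ be an exterior simplex of dimension $d\ge5$ with barycenter $o$. Given $\Phi$ on $\partial\sigma$ and a number $\epsilon_d\in(0,1)$, set
$$
\Phi\big(o+\rho(y-o)\big)=o+\min\{\rho/\epsilon_d,1\}\,(\Phi(y)-o),\qquad y\in\partial\sigma,\quad 0\le\rho\le1.
$$
The map $\Phi$ is Lipschitz and sends each simplex to itself, so it is homotopic to the identity. Thus $f=f_2\circ\Phi$ classifies $E$ and equals $f_1$ on $Y$.

On the part $\{\rho\ge\epsilon_d\}$ of $\sigma$, the map $f$ is the composition of $f|_{\partial\sigma}$ with the radial projection. That projection has derivative at most $C/\rho$. The energy of this part is therefore at most
$$
Ch\,e(f,\partial\sigma)\int_0^1\rho^{-4}\rho^{d-1}\,d\rho\le Ch\,e(f,\partial\sigma),
$$
where $e(f,\partial\sigma)$ is the sum over the facets of $\sigma$.

On $\{\rho\le\epsilon_d\}$, the map $f$ is a rescaled copy of a Lipschitz map that does not depend on $\epsilon_d$. Its energy is $O(\epsilon_d^{d-4})$. Choosing $\epsilon_5,\dots,\epsilon_n$ small, in this order, we arrange that
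$$
e(f,\sigma)\le Ch\,e(f,\partial\sigma)+h^d.
$$

Iterate this inequality until faces in $Y$ are reached, and then apply (13). For an exterior $n$-simplex $\sigma$ the result is
$$
e(f,\sigma)\le C\big(h^{n-4}+h^n\sup_\sigma|\Theta_k|\big)\quad(\sigma\text{ far}),\qquad e(f,\sigma)\le C_*h^{n-4}\quad(\sigma\text{ near}).
$$
For $n=4$ these bounds are contained in (13). We sum over all $n$-simplices and use (8) to obtain
$$
\mathcal E(E)\le t\int_U\sum_j|\alpha_j|^2+C\sum_{\sigma\text{ far}}h^n\sup_\sigma|\Theta_k|+Ch^{-4}+C_*h^{-3}.
$$

Exterior simplices lie within distance $Ch$ of $M\setminus U$. By (11) and the uniform continuity of $\Theta$, the second term is at most $Ct\int_{M\setminus U}|\Theta|+o(t)$. By (10), $h^{-4}\le R^{-4}t$ and $h^{-3}=o(t)$. We divide by $t$, let $k\to\infty$, and then let $R\to\infty$. This proves (6) and completes the proof of the Main Lemma. ∎

## 8 Sharpness of the Bogomolny Bound

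Fix a sequence $(E_k,t_k)$ of asymptotic class $\kappa$. Define functions on $\Lambda^4\mathbb R^n$ by
$$
\psi_0(\theta)=\inf_{\alpha_1,\dots,\alpha_s}\Big\{\sum_j|\alpha_j|^2+nK\Big|\theta+\sum_j\alpha_j\wedge\alpha_j\Big|\Big\},
$$
$$
\psi_{i+1}(\theta)=\inf_{\zeta\text{ simple}}\{\psi_i(\theta-\zeta)+|\zeta|\},
$$
where $\zeta=0$ is allowed. Each $\psi_i$ is nonnegative, $O(n)$-invariant and $nK$-Lipschitz. Since $s\ge1$, each satisfies $\psi_i(\zeta)\le|\zeta|$ for simple $\zeta$. Put
$$
I_i=\inf_{\Theta\in\kappa}\int_M\psi_i(\Theta).
$$
We reduce Theorem 1.1 to two claims.

**Claim 1 (Freezing the coefficients).** $\ \limsup_k\mathcal E(E_k)/t_k\le I_0$.

**Claim 2 (Concentrating a simple part).** $\ I_i\le I_{i+1}$ for every $i\ge0$.

### 8.1 Proof of Theorem 1.1 assuming the Claims

Let $J=\binom n4+1$. By Carathéodory's theorem, the mass norm is attained by a sum of at most $J$ simple terms. Hence $\psi_J\le\|\cdot\|$, and under (3) Lemma 3.2 gives $\psi_J\le\nu$. The two Claims and Lemma 3.1 now show that every sequence of asymptotic class $\kappa$ satisfies
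$$
\limsup_k\frac{\mathcal E(E_k)}{t_k}\le\mathcal B(\kappa). \tag{14}
$$

Suppose that the theorem fails for some $\epsilon\in(0,1)$. Then there are bundles $E_k$ of rank at least $r_0$ with
$$
\mathcal E(E_k)>(1+\epsilon)\mathcal B(E_k)+k.
$$
Put $t_k=\mathcal B(E_k)+k$. The classes $\kappa(E_k)/t_k$ are bounded, so a subsequence converges to some $\kappa$. Along it, $\mathcal B(E_k)/t_k\to\mathcal B(\kappa)$. But $\mathcal E(E_k)-\mathcal B(E_k)\ge\epsilon t_k$, which contradicts (14). ∎

Without (3), the same argument applies with $\mathcal M$ in place of $\mathcal B$.

### 8.2 Verification of the Claims

Fix a smooth $\Theta\in\kappa$ and $\epsilon>0$. In both proofs we modify $\Theta$ by exact forms supported in small balls.

Given $x_0\in M$, take normal coordinates at $x_0$. Let $Q$ be the closed ball of radius $\rho$, and $Q'$ the concentric closed ball of radius $(1-\delta)\rho$. Let $\chi$ be a cutoff with values in $[0,1]$, supported in the interior of $Q$, equal to $1$ on $Q'$, and satisfying $|d\chi|\le2/(\delta\rho)$. Below, constants in $O(\delta)$ may depend on $\Theta$ and on the covectors chosen at $x_0$. The symbol $o(1)$ refers to $\rho\to0$ with $\delta$ fixed. In particular,
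$$
\operatorname{vol}(Q\setminus Q')\le(n\delta+o(1))\operatorname{vol}Q.
$$

*Proof of Claim 1.* Choose $\alpha_j$ attaining $\psi_0(\Theta(x_0))$, extend them with constant coefficients, and put $\theta_0=-\sum\alpha_j\wedge\alpha_j$. The radial homotopy formula gives $\Theta-\theta_0=d\beta$ on $Q$, with
$$
|\beta|\le\frac\rho4\big(|\Theta(x_0)-\theta_0|+o(1)\big).
$$
The form
$$
\Theta'=\Theta-d(\chi\beta)=(1-\chi)\Theta+\chi\theta_0-d\chi\wedge\beta
$$
equals $\theta_0$ on $Q'$. On the remaining shell,
$$
\int_{Q\setminus Q'}|\Theta'|\le\big(n|\Theta(x_0)-\theta_0|+O(\delta)+o(1)\big)\operatorname{vol}Q.
$$
Thus, for suitable $\delta$ and all sufficiently small $\rho$,
$$
\int_{Q'}\sum_j|\alpha_j|^2+K\int_{Q\setminus Q'}|\Theta'|\le\int_Q(\psi_0(\Theta)+\epsilon).
$$

By the Vitali covering theorem, finitely many disjoint balls of this kind cover $M$ up to a set of volume $\epsilon$. Modify $\Theta$ in each of them, and apply the Main Lemma with $U$ the union of the balls $Q'$. This gives
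$$
\limsup_k\frac{\mathcal E(E_k)}{t_k}\le\int_M\psi_0(\Theta)+\epsilon\operatorname{vol}M+\epsilon K\sup|\Theta|.
$$
Since $\epsilon$ and $\Theta$ were arbitrary, the Claim follows. ∎

*Proof of Claim 2.* Choose a simple $\zeta$ attaining $\psi_{i+1}(\Theta(x_0))$, and put $\theta_1=\Theta(x_0)-\zeta$. After an orthogonal change of coordinates, $\zeta=|\zeta|\,dx^1\wedge\dots\wedge dx^4$.

Let $\varrho\ge0$ be a smooth $\mathbb Z^4$-periodic function of $(x^1,\dots,x^4)$ with mean one, whose support occupies at most a fraction $\delta$ of the period cell. Then $(\varrho-1)\zeta=d\gamma$ for a periodic 3-form $\gamma$. Let $\gamma_N$ be the form whose coefficients at $x$ are $N^{-1}$ times those of $\gamma$ at $Nx$. Set
$$
\Theta'=\Theta+d(\chi\gamma_N)=\Theta+\chi\,(\varrho(Nx)-1)\zeta+O(N^{-1}).
$$

On $Q'$, the form $\Theta'$ equals $\theta_1+\varrho(Nx)\zeta$, up to errors that vanish when $N\to\infty$ and then $\rho\to0$. Where $\varrho=0$, the value of $\psi_i$ at $\theta_1+\varrho\zeta$ is $\psi_i(\theta_1)$. Elsewhere it is at most $\varrho|\zeta|+nK|\theta_1|$. On $Q\setminus Q'$ we use the bound $\psi_i\le nK|\cdot|$.

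As $N\to\infty$, bounded periodic functions of $Nx$ converge weakly to their means. Hence
$$
\limsup_{N\to\infty}\int_Q\psi_i(\Theta')\le\big(\psi_i(\theta_1)+|\zeta|+O(\delta)+o(1)\big)\operatorname{vol}Q.
$$
So for suitable $\delta$ and every sufficiently small $\rho$, we can choose $N$ such that
$$
\int_Q\psi_i(\Theta')\le\int_Q(\psi_{i+1}(\Theta)+\epsilon).
$$
The covering argument used for Claim 1 now gives $I_i\le\int_M\psi_{i+1}(\Theta)$. Taking the infimum over $\Theta$ proves the Claim. ∎

## 9 Failure of Sharpness in Small Rank

We prove Theorem 1.3. Write $\mathbb T^n=\mathbb R^n/\mathbb Z^n$.

### 9.1 The class and its optimal form

Choose $\ell\ge4$ with $2\ell\le n$ such that $\mathbb R^\ell$ carries $r$ anticommuting orthogonal complex structures with integer matrices. For $r\le3$, quaternion multiplication gives $\ell=4$. In general, left multiplication by the generators of the Clifford algebra gives $\ell=2^r$.

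Let $J_1,\dots,J_r$ act on $\mathbb R^n=\mathbb R^\ell\oplus\mathbb R^\ell\oplus\mathbb R^{n-2\ell}$ by these structures on each of the first two summands, and by zero on the third. Let $\omega_j=\omega_j'+\omega_j''$ be the corresponding 2-forms, split according to the first two summands. Then $\langle\omega_i,\omega_j\rangle=\ell\delta_{ij}$. Put
$$
V=\operatorname{span}(\omega_1,\dots,\omega_r),\qquad L(q)=\sum_{i,j}q_{ij}\,\omega_i\wedge\omega_j,\qquad \Theta_0=-L(\mathrm{Id}),
$$
where $q$ denotes a symmetric $r\times r$ matrix.

**Lemma 9.1.**

(a) *If covectors $\xi_j$ satisfy $\sum_j\xi_j\wedge\omega_j=0$, then all $\xi_j$ vanish.*

(b) *If $\xi\ne0$ and $\xi\wedge L(q)=0$, then $q=0$.*

(c) *Let $\lambda=2\ell+2r-4$ and $\Psi=\Theta_0/\lambda$. There is $c>0$ such that every 2-covector $\alpha$, with component $\alpha^\perp$ orthogonal to $V$, satisfies*
$$
|\alpha|^2+\langle\Psi,\alpha\wedge\alpha\rangle\ge c|\alpha^\perp|^2.
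$$
*The left side vanishes for $\alpha\in V$.*

*Proof.* We grade forms by their degrees in the three summands. Statement (a) follows from the components of degrees $(1,2,0)$, $(2,1,0)$ and $(2,0,1)$, since each of the families $(\omega_j')$ and $(\omega_j'')$ is linearly independent.

For (b), suppose that $\xi$ has a nonzero component $\xi'$ in the first summand. The component of degree $(3,2,0)$ gives $\xi'\wedge\sum_iq_{ij}\omega_i'=0$ for every $j$. A nonzero combination of the $\omega_i'$ has rank $\ell\ge4$, so it is not annihilated by wedging with $\xi'$. Thus $q=0$. The second summand is treated in the same way. If $\xi$ lies in the third summand, the component of degree $(2,2,1)$ gives $q=0$.

For (c), identify 2-covectors with skew matrices, so that $\langle a,b\rangle=-\frac12\operatorname{tr}(ab)$. Expanding the wedge product gives
$$
\langle\omega_j\wedge\omega_j,\alpha\wedge\alpha\rangle=2\langle J_j,\alpha\rangle^2-\operatorname{tr}(J_j\alpha J_j\alpha).
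$$
Hence $-\langle\Theta_0,\alpha\wedge\alpha\rangle=\langle T\alpha,\alpha\rangle$, where $T$ is the self-adjoint operator
$$
T\alpha=2\sum_j\langle J_j,\alpha\rangle J_j+2\sum_jJ_j\alpha J_j.
$$
The anticommutation relations give $T=\lambda$ on $V$. On $V^\perp$ the first sum vanishes, so $T$ has norm at most $2r<\lambda$ there. ∎

By (c), the constant form $\Psi$ is admissible, and $\langle\Theta_0,\Psi\rangle=\sum|\omega_j|^2\ge\nu(\Theta_0)$. Lemma 3.1 then gives
$$
\mathcal B([\Theta_0])=\langle\Theta_0,\Psi\rangle=r\ell. \tag{15}
$$

We next construct $SU(r)$-bundles with $\kappa(E_k)=t_k[\Theta_0]$ and $t_k\to\infty$. By adding trivial bundles, it suffices to construct $SU(2)$-bundles.

The integral class $[\Theta_0]$ is the second Chern class of an $SU(2)$-bundle over the 5-skeleton. For $j\ge5$, the obstruction class for passing to the $(j+1)$-skeleton lies in $H^{j+1}(\mathbb T^n;\pi_{j-1}(S^3))$, and the coefficient group is finite. Pullback by a cellular approximation of $x\mapsto Nx$ multiplies this class by $N^{j+1}$, so it kills the class for suitable $N$. It multiplies $c_2$ by $N^4$. After finitely many steps we obtain a bundle on $\mathbb T^n$ whose class is a positive multiple of $[\Theta_0]$. Further pullbacks give the sequence $E_k$.

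It remains to prove that $\liminf\mathcal E(E_k)/\mathcal B(E_k)>1$. Suppose not. After passing to a subsequence, there are connections $A_k$ on $E_k$ with
$$
t_k^{-1}\int|F_{A_k}|^2\to r\ell. \tag{16}
$$

### 9.2 The Gram matrix of the curvature

Write
$$
t_k^{-1/2}F_{A_k}=\sum_j\omega_j\otimes\phi_{j,k}+F_k^\perp,
$$
where the 2-form part of $F_k^\perp$ is orthogonal to $V$. Let $q_k=(\langle\phi_{i,k},\phi_{j,k}\rangle)_{ij}$ be the Gram matrix, which is gauge invariant.

By (15), (16) and Lemma 9.1(c), $F_k^\perp\to0$ in $L^2$. Hence
$$
t_k^{-1}\Theta_{A_k}=-L(q_k)+\eta_k,\qquad \|\eta_k\|_{L^1}\to0.
$$
The left side is closed and has mean $\Theta_0$. Since $L$ is injective, the mean of $q_k$ tends to $\mathrm{Id}$. For $\xi\in\mathbb Z^n\setminus\{0\}$, closedness gives
$$
\xi\wedge L(\widehat q_k(\xi))=\xi\wedge\widehat\eta_k(\xi).
$$
By Lemma 9.1(b), it follows that $\widehat q_k(\xi)=\mathsf m(\xi)\widehat\eta_k(\xi)$, where $\mathsf m$ is smooth away from the origin and homogeneous of degree zero. Such multipliers map $L^1(\mathbb T^n)$ boundedly to weak $L^1$ by the Calderón–Zygmund theory; see [CZ54] for the periodic setting. Thus $q_k\to\mathrm{Id}$ in measure.

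Since $q_k\ge0$ and $\int\operatorname{tr}q_k\to r$, Scheffé's lemma gives $\operatorname{tr}q_k\to r$ in $L^1$. As $|q_k|\le\operatorname{tr}q_k$, we conclude that
$$
\int_{\mathbb T^n}\big(|F_k^\perp|^2+|q_k-\mathrm{Id}|\big)\to0. \tag{17}
$$

### 9.3 Rescaling and the Bianchi identity

Let $Q$ be the unit ball of $\mathbb R^n$, equipped with the finite measure $d\mu=|y|^{1-n}dy$. By (17) and Fubini's theorem, there are points $x_k$ such that, in the coordinates $y=t_k^{1/4}(x-x_k)$,
$$
F_k^\perp\to0\ \text{ in }L^2(\mu),\qquad q_k\to\mathrm{Id}\ \text{ in }L^1(\mu). \tag{18}
$$
Here the coefficients of $F_k^\perp$ and $q_k$ are simply evaluated at $x_k+t_k^{-1/4}y$. In these coordinates the curvature is $F_k=\sum_j\omega_j\otimes\phi_{j,k}+F_k^\perp$.

Pass to the radial gauge on $Q$, in which
$$
A_k(y)=\int_0^1\tau\,\iota_yF_k(\tau y)\,d\tau.
$$
For $|y|\le1$ we have $|A_k(y)|\le\int_0^1|F_k(\rho y/|y|)|\,d\rho$. In the same way, the linear map $F\mapsto A$ given by this formula is bounded from $L^2(\mu)$ to $L^2(Q)$. In particular, $A_k$ is bounded in $L^2(Q)$.

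The Bianchi identity reads
$$
\sum_j\omega_j\wedge d\phi_{j,k}=-[A_k\wedge F_k]-dF_k^\perp. \tag{19}
$$
By Lemma 9.1(a), a constant linear map recovers every $d\phi_{j,k}$ from the left side. So for $\chi\in C_c^\infty(Q)$, the gradient of $\chi\phi_{j,k}$ is a sum of two terms supported in $Q$. One is bounded in $L^1$. The other consists of first derivatives of functions that tend to zero in $L^2$.

We recover $\chi\phi_{j,k}$ from its gradient by convolution with the gradient of the Newtonian potential. This kernel is locally integrable, so the first term contributes a precompact sequence in $L^1(Q)$. The second term contributes a sequence that tends to zero in $L^2$, by Plancherel's theorem. Hence, along a subsequence, $\phi_{j,k}\to\phi_j$ almost everywhere in $Q$.

By (18), the functions $|\phi_{j,k}|^2$ are uniformly integrable for $\mu$, so the convergence also holds in $L^2(\mu)$. Moreover $\phi_1,\dots,\phi_r$ are orthonormal almost everywhere. It follows that
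$$
F_k\to F=\sum_j\omega_j\otimes\phi_j\ \text{ in }L^2(\mu),\qquad A_k\to A\ \text{ in }L^2(Q).
$$

We may now pass to the limit in the definition of curvature and in (19). Using Lemma 9.1(a) again, we obtain
$$
F=dA+\tfrac12[A\wedge A],\qquad d\phi_j+[A,\phi_j]=0
$$
in the sense of distributions. Thus $dA\in L^1$ and $\phi_j\in W^{1,2}\cap L^\infty$. This regularity justifies the product rule for $d[A,\phi_j]$, by mollification of $\phi_j$. Applying $d$ to the second equation gives
$$
0=[dA,\phi_j]+[A\wedge[A,\phi_j]]=[F,\phi_j]=\sum_i\omega_i\otimes[\phi_i,\phi_j].
$$
So at almost every point, $\phi_1,\dots,\phi_r$ are orthonormal commuting elements of $\mathfrak{su}(r)$. Abelian subalgebras of $\mathfrak{su}(r)$ have dimension at most $r-1$. This contradiction proves Theorem 1.3. ∎
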